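\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\rb}{\mathrm{r}}
\newcommand{\ra}{\mathrm{r}_w}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\PSD}{\mathrm{S}_{+}}
\newcommand{\PD}{\mathrm{S}_{++}}
\newcommand{\match}[1]{\overset{#1}{=}}
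\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\gcr}{gcr}

\title{Optimal bounds for the Gaussian rank of a graph\\ in terms of its size and its degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian rank of a graph is the least sample size for which every sample in general position has a maximum likelihood estimator in the associated graphical Gaussian model. Ben-David showed that it lies between $\kappa^*+1$ and $\delta^*+1$, where $\kappa^*$ is the subgraph connectivity number and $\delta^*$ is the degeneracy. We strengthen both bounds. The main result is that a graph of Gaussian rank $k$ on $p$ vertices has at most $(k-1)p-\binom k2$ edges. Hence a graph with at least one edge has Gaussian rank at least $\lfloor\delta^*/2\rfloor+2$. Both inequalities are best possible for all values of the parameters, and we find exactly which Gaussian ranks occur for given numbers of vertices and edges, and for a given degeneracy. The proof is topological. We also replace the degeneracy in the upper bound by a local connectivity parameter, which is never larger and can be computed in polynomial time.
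\end{abstract}

\section{Introduction}\label{sec:intro}
How many observations does a graphical Gaussian model need before the maximum likelihood estimator (MLE) of its covariance matrix exists? The question goes back to Dempster \cite{D72} and was popularized by Lauritzen. Ben-David \cite{BD} distinguished two versions of it. Call $n$ observations generic if all $n\times n$ principal submatrices of their sample covariance matrix are non-singular.

\medskip
\noindent\textbf{Problem (I)} Given a graph $\G$, find the least $n$ such that the MLE exists almost surely for $n$ observations.

\medskip
\noindent\textbf{Problem (II)} Given a graph $\G$, find the least $n$ such that the MLE exists for every choice of $n$ generic observations.

\medskip
The answer to Problem (I) is the weak Gaussian rank $\ra(\G)$, now usually called the maximum likelihood threshold. The answer to Problem (II) is the Gaussian rank $\rb(\G)$, which is the subject of this paper. Observations are almost surely generic, so $\ra(\G)\le\rb(\G)$. The earlier results closest to ours are the following.

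\begin{itemize}
\item[(R1)] \cite{BD} Every graph satisfies $\kappa^*(\G)+1\le\rb(\G)\le\delta^*(\G)+1$. Here $\kappa^*(\G)$ and $\delta^*(\G)$ are the largest connectivity and the largest minimum degree of a subgraph. The lower bound rests on a theorem of Lov\'asz, Saks and Schrijver \cite{LSS}.
\item[(R2)] \cite{Kr} Minimum degree at least $3k-1$ forces a $(k+1)$-connected subgraph; results of this kind begin with Mader \cite{Ma72}. With (R1) this gives $\rb(\G)\ge\lfloor(\delta^*(\G)+1)/3\rfloor+2$ when $\G$ has an edge.
\item[(R3)] \cite{Uh12,GS} The number $\ra(\G)$ is at most the generic completion rank $\gcr(\G)$, which is the least $k$ such that $\G$ is independent in the generic rigidity matroid of dimension $k-1$. A graph on $p$ vertices with $\gcr(\G)=k$ has at most $(k-1)p-\binom k2$ edges. This is Maxwell's count.
\item[(R4)] \cite{B1,B2,BS} We have $\ra(\G)=\gcr(\G)$ in several special cases, for instance when $\ra(\G)\le3$, or $\G$ has at most nine vertices, or $\G$ has at most five missing edges. In contrast, $\ra(K_{n,n})$ has order $\sqrt n$, whereas $\gcr(K_{n,n})$ and $\rb(K_{n,n})$ have order $n$.
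\end{itemize}

The last example shows that Maxwell's count fails for the weak Gaussian rank. We prove that it holds for the Gaussian rank. For a graph with $p$ vertices and $m$ edges let $\mu$ be the least integer $d\ge0$ with $m\le dp-\binom{d+1}2$. Let $\lambda$ be the largest $d$ such that the ends of every edge are joined by $d$ internally disjoint paths, with $\lambda=0$ if there are no edges. Write $\mu^*(\G)$ and $\lambda^*(\G)$ for the maxima of $\mu$ and $\lambda$ over the subgraphs of $\G$.

\begin{Theorem}\label{thm:main}
Every graph $\G$ satisfies
\begin{equation}\label{eq:main}
\max\{\kappa^*(\G),\mu^*(\G)\}+1\ \le\ \rb(\G)\ \le\ \lambda^*(\G)+1 .
\end{equation}
\end{Theorem}

The term $\kappa^*(\G)$ comes from (R1), and the bounds by $\mu^*(\G)$ and $\lambda^*(\G)$ are the new ones. They compare with the earlier results as follows.
\begin{enumerate}
\item[(a)] Always $\lambda^*\le\delta^*$. For every $d\ge1$ there is a graph with $\lambda^*=d$ and $\delta^*=2d-1$.
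\item[(b)] For every $c\ge2$ there is a graph with $\kappa^*=c$ and $\mu^*\ge\lfloor 3c/2\rfloor$.
\item[(c)] If $\G$ has an edge, then $\mu^*(\G)>\delta^*(\G)/2$. So the factor $1/3$ in (R2) becomes $1/2$:
\begin{equation}\label{eq:deg}
\lfloor\delta^*(\G)/2\rfloor+2\ \le\ \rb(\G)\ \le\ \delta^*(\G)+1 .
\end{equation}
\end{enumerate}
No further improvement is possible in terms of the numbers of vertices and edges, or in terms of the degeneracy.

\begin{Theorem}\label{thm:range}\leavevmode
\begin{enumerate}
\item[\rm(a)] Let $1\le k\le p$. A graph with $p$ vertices, $m$ edges and Gaussian rank $k$ exists if and only if $\binom k2\le m\le(k-1)p-\binom k2$.
\item[\rm(b)] Let $\delta\ge1$. A graph with degeneracy $\delta$ and Gaussian rank $k$ exists if and only if $\lfloor\delta/2\rfloor+2\le k\le\delta+1$.
\end{enumerate}
\end{Theorem}

A lower bound on $\rb(\G)$ requires a non-zero positive semidefinite matrix, supported on $\G$, that annihilates a generic sample. Positive semidefinite matrices of large nullity are provided by Friedland and Loewy \cite{FL}, under the same dimension count as ours, and by Hall \cite{Hall}, who reaches nullity equal to the minimum degree. Neither result puts a generic sample in the null space. By Theorem \ref{thm:range}(b), asking for one can cost a factor of almost two in Hall's bound.

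The paper is arranged as follows. Section \ref{sec:pre} fixes notation. Section \ref{sec:grank} restates the definition of the Gaussian rank in terms of a convex cone that contains matrices of all ranks from $k$ to $p$. Section \ref{sec:main} proves Theorem \ref{thm:main}. The upper bound comes from deleting edges one at a time. For the lower bound we show that the singular matrices in the cone have no reduced mod $2$ cohomology in low degrees, and we apply a Borsuk--Ulam theorem to the sign changes of the variables. Section \ref{sec:app} proves Theorem \ref{thm:range}, gives the examples in (a) and (b), and discusses bar frameworks. Two appendices contain the standard topology that we use.

\section{Preliminaries}\label{sec:pre}
\subsection{Graphs and graph parameters}
Graphs are finite and simple; unlike \cite{BD}, we do not count loops as edges. Unless we say otherwise, $\G=(V,E)$ has vertex set $V=[p]=\{1,\dots,p\}$. Its minimum degree is $\delta(\G)$ and its vertex connectivity is $\kappa(\G)$. For an edge $ab$, let $\kappa_\G(a,b)$ be the largest number of internally disjoint paths from $a$ to $b$, the edge itself counting as one path. Thus
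\[
\mu(\G)=\min\Big\{d\ge0:\ |E|\le dp-\tbinom{d+1}2\Big\},\qquad
\lambda(\G)=\min_{ab\in E}\kappa_\G(a,b),
\]
where $\lambda(\G)=0$ if $E=\emptyset$. A star on a parameter denotes its maximum over all subgraphs.

\begin{Remark}\label{rem:par}
(a) The number $dp-\binom{d+1}2=\sum_{i=1}^d(p-i)$ increases with $d$ until it reaches $\binom p2$ at $d=p-1$. So for $0\le d\le p-1$ we have $\mu(\G)\le d$ if and only if $|E|\le dp-\binom{d+1}2$.

(b) If $E\ne\emptyset$, then $\mu(\G)\ge1$, and hence $\mu(\G)>|E|/p\ge\delta(\G)/2$. Applying this to a subgraph of largest minimum degree gives $\mu^*(\G)\ge\lfloor\delta^*(\G)/2\rfloor+1$.

(c) Every subgraph with an edge has a non-isolated vertex of degree at most $\delta^*(\G)$. Looking at an edge through this vertex, we get $\lambda^*(\G)\le\delta^*(\G)$. By this and (b), Theorem \ref{thm:main} implies \eqref{eq:deg}.

(d) To compute $\lambda^*(\G)$ in polynomial time, repeatedly delete an edge that attains $\lambda$ in the current graph, and record the largest value of $\lambda$ that occurs. This is correct because, when the first edge of a subgraph $\Hc$ is deleted, the current value is at least $\lambda(\Hc)$. We make no such claim for $\mu^*$.
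\end{Remark}

\subsection{Matrix notation}
We follow \cite{BD}. The symmetric, positive semidefinite and positive definite real $p\times p$ matrices form the sets $\mathrm S(p)$, $\PSD(p)$ and $\PD(p)$. The principal submatrix of $A$ on $\alpha\subseteq[p]$ is $A[\alpha]$. A matrix $A\in\PSD(p)$ of rank $k$ is \emph{in general position} if $A[\alpha]\succ0$ whenever $|\alpha|=k$. Equivalently, $A$ is the Gram matrix of $p$ vectors in $\R^k$ of which any $k$ are linearly independent.

For $0\le k\le n$, the matrices of rank at most $k$ in $\PSD(n)$ form a semialgebraic set of dimension
\begin{equation}\label{eq:f}
f_k(n)=kn-\binom k2=\binom{n+1}2-\binom{n-k+1}2 .
\end{equation}
A symmetric matrix is determined by its traceless part and its smallest eigenvalue, and these can be prescribed freely. This gives a homeomorphism
\begin{equation}\label{eq:half}
\PSD(n)\cong\R^{s-1}\times[0,\infty),\qquad s=\binom{n+1}2,
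\end{equation}
under which the singular matrices correspond to $\R^{s-1}\times\{0\}$.

\subsection{The maximum likelihood problem}
Let $\Z_\G\subseteq\mathrm S(p)$ consist of the matrices that vanish at all pairs of distinct non-adjacent vertices. Its orthogonal complement $\Z_\G^\perp$ for the trace inner product consists of the symmetric matrices supported on these pairs. We write $A\match{\G}P$ if $P-A\in\Z_\G^\perp$. We call $A$ \emph{completable on $\G$} if $A\match{\G}P$ for some $P\succ0$.

The graphical Gaussian model of $\G$ consists of the distributions $\mathcal N_p(0,\Sigma)$ with $\Sigma^{-1}\in\Z_\G$. Its MLE exists exactly when the sample covariance matrix is completable on $\G$ \cite{D72}. Therefore $\rb(\G)$ is the least $k\ge1$ such that every rank $k$ matrix in $\PSD(p)$ in general position is completable on $\G$ \cite[Proposition 3.1]{BD}. Clearly $\rb(\G)\le p$, with equality for the complete graph, and $\rb(\G)=1$ if $\G$ has no edges.

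\section{The Gaussian rank of a graph}\label{sec:grank}
\subsection{A description without a rank constraint}
For $1\le k\le p$ put
\[
\Cc(p,k)=\{A\in\PSD(p):\ A[\alpha]\succ0\text{ whenever }|\alpha|\le k\}.
\]

\begin{Proposition}\label{prop:alt}
We have $\rb(\G)\le k$ if and only if every matrix in $\Cc(p,k)$ is completable on $\G$.
\end{Proposition}
\begin{proof}
The condition is sufficient, since $\Cc(p,k)$ contains the rank $k$ matrices in general position. Conversely, let $r=\rb(\G)\le k$ and $A\in\Cc(p,k)$. Any $r$ rows of $A^{1/2}$ are linearly independent. So each $r\times r$ minor of $A^{1/2}Q$ is a non-zero polynomial in $Q\in\R^{p\times r}$, and we can choose $Q$ at which none of them vanishes. After multiplying $Q$ on the right by an invertible matrix we may assume that $Q^\top Q=I$. Then $A_0=A^{1/2}QQ^\top A^{1/2}$ has rank $r$, is in general position, and satisfies $A-A_0\succeq0$. Choose $P\succ0$ with $A_0\match{\G}P$. Then $A\match{\G}P+(A-A_0)\succ0$.
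\end{proof}

\subsection{Two basic properties}
The next two facts are known (see \cite{BD,BS}). We include their short proofs.

\begin{Proposition}\label{prop:sub}
If $\Hc$ is a subgraph of $\G$, then $\rb(\Hc)\le\rb(\G)$.
\end{Proposition}
\begin{proof}
Let $k=\rb(\G)$. We may assume that $\Hc$ has more than $k$ vertices. A family of vectors in general position in $\R^k$ indexed by $V(\Hc)$ extends to such a family indexed by $V(\G)$. The Gram matrix of the larger family is completable on $\G$. Restricting the completion to $V(\Hc)$ shows that the Gram matrix of the smaller family is completable on $\Hc$.
\end{proof}

\begin{Proposition}\label{prop:dual}
If $A\succeq0$ is not completable on $\G$, then there is a non-zero $\Omega\in\Z_\G$ with $\Omega\succeq0$ and $\Omega A=0$.
\end{Proposition}
\begin{proof}
The affine space $A+\Z_\G^\perp$ misses the open convex cone $\PD(p)$. Hence some non-zero $\Omega\in\mathrm S(p)$ satisfies $\tr(\Omega(A+X))\le\tr(\Omega P)$ for all $X\in\Z_\G^\perp$ and $P\succ0$. Scaling $X$ shows that $\Omega\in\Z_\G$. Scaling $P$ shows that $\Omega\succeq0$ and $\tr(\Omega A)\le0$. As both matrices are positive semidefinite, $\Omega A=0$.
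\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}
The inequality $\kappa^*(\G)+1\le\rb(\G)$ is part of \cite[Theorem 1.1]{BD}. We prove the other two inequalities in turn.

\subsection{The upper bound: $\rb(\G)\le\lambda^*(\G)+1$}
The following lemma plays the role of the vertex deletion lemma of \cite{BD}. The computation in its proof is the balance of moments about a hinge, which is familiar from rigidity theory (compare \cite[Section 11.1]{Wh}).

\begin{Lemma}\label{lem:edge}
For every edge $e=ab$ of $\G$ we have $\rb(\G)\le\max\{\rb(\G-e),\ \kappa_\G(a,b)+1\}$.
\end{Lemma}
\begin{proof}
Let $k$ be the maximum on the right, and note that $k\le p$. Suppose that $\rb(\G)>k$. By Propositions \ref{prop:alt} and \ref{prop:dual} there are $A\in\Cc(p,k)$ and a non-zero $\Omega\succeq0$ in $\Z_\G$ with $\Omega A=0$.

By Menger's theorem, some set $T\subseteq V\setminus\{a,b\}$ with $|T|=\kappa_\G(a,b)-1\le k-2$ separates $a$ from $b$ in $\G-e$. Let $U$ be the vertex set of the component of $\G-e-T$ that contains $a$. Since $A[T\cup\{a,b\}]$ is non-singular, the range of $A$ contains vectors $x,y$ that vanish on $T$ and have $x_a=y_b=1$ and $x_b=y_a=0$. Now $\Omega x=\Omega y=0$, so
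\[
0=\sum_{i\in U}\big(x_i(\Omega y)_i-y_i(\Omega x)_i\big)=\sum_{i\in U}\sum_{j\in V}\Omega_{ij}(x_iy_j-y_ix_j).
\]
The terms with $j\in U$ sum to zero by symmetry, and those with $j\in T$ vanish. For the remaining terms $\Omega_{ij}=0$ unless $(i,j)=(a,b)$. Hence $\Omega_{ab}=0$, that is, $\Omega\in\Z_{\G-e}$.

Since $\rb(\G-e)\le k$, Proposition \ref{prop:alt} gives $P\succ0$ with $A\match{\G-e}P$. Then $0<\tr(\Omega P)=\tr(\Omega A)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound]
We use induction on $|E|$. If $E=\emptyset$, both sides equal $1$. Otherwise choose an edge $e=ab$ with $\kappa_\G(a,b)=\lambda(\G)\le\lambda^*(\G)$. By induction, $\rb(\G-e)\le\lambda^*(\G-e)+1\le\lambda^*(\G)+1$. Now apply Lemma \ref{lem:edge}.
\end{proof}

\subsection{The lower bound: $\mu^*(\G)+1\le\rb(\G)$}
All homology and cohomology has coefficients in the field $\F$ with two elements. We write $H_c^*$ for cohomology with compact supports, and we refer to its properties (T1)--(T5) listed in Appendix A.

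The key lemma says that, although $\Cc(p,k)$ has full dimension, its cohomology with compact supports vanishes above the dimension of the set of rank $k$ matrices. For the induction we replace coordinate subspaces by arbitrary ones. Given a finite family $\Lc$ of linear subspaces of $\R^n$, put
\[
K(n,\Lc)=\{A\in\PSD(n):\ \Null(A)\cap L=0\text{ for all }L\in\Lc\}.
\]
Since $A\succeq0$, the space $\Null(A)\cap L$ is the null space of the restriction of the quadratic form $A$ to $L$. So $K(n,\Lc)$ is a relatively open semialgebraic subset of $\PSD(n)$.

\begin{Lemma}\label{lem:key}
Let $1\le k\le n$, and suppose that every member of $\Lc$ has dimension at most $k$. Then $H_c^i(K(n,\Lc))=0$ for all $i>f_k(n)$.
\end{Lemma}
\begin{proof}
Fix $k$. We use induction on $n$ and, for fixed $n$, on $|\Lc|$, in the manner of deletion and restriction for arrangements. If $n=k$, then $K(n,\Lc)$ has dimension $\binom{k+1}2=f_k(k)$, and (T1) applies. If $\Lc=\emptyset$, then $K(n,\Lc)$ is a closed half-space by \eqref{eq:half}, and (T4) applies.

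Now let $n>k$ and $L\in\Lc$. Put $K=K(n,\Lc)$ and $K'=K(n,\Lc\setminus\{L\})$. The set $Y=K'\setminus K$ is closed in $K'$, so (T2) gives exact sequences
\[
H_c^{i-1}(Y)\longrightarrow H_c^i(K)\longrightarrow H_c^i(K').
\]
For $i>f_k(n)$ the last group vanishes by induction. It therefore suffices to show that $H_c^i(Y)=0$ for $i\ge f_k(n)$. Partition $Y$ into the sets
\[
Y_b=\{A\in K':\ \dim(\Null(A)\cap L)=b\},\qquad 1\le b\le\dim L .
\]
Each union $Y_b\cup Y_{b+1}\cup\cdots$ is closed in $K'$, because it is defined by an upper bound on the rank of the restriction of $A$ to $L$. By repeated use of (T2), it is enough to prove that
\begin{equation}\label{eq:Yb}
H_c^i(Y_b)=0\qquad\text{for all }i\ge f_k(n)\text{ and }1\le b\le\dim L.
\end{equation}

Suppose first that $n-b<k$. Then every matrix in $Y_b$ has rank at most $k-1$. Hence $\dim Y_b\le f_{k-1}(n)=f_k(n)-(n-k+1)<f_k(n)$, and \eqref{eq:Yb} follows from (T1).

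Suppose now that $n-b\ge k$. Consider the map
\[
\phi:Y_b\longrightarrow\mathrm{Gr}(b,L),\qquad\phi(A)=\Null(A)\cap L,
\]
to the Grassmannian of $b$-dimensional subspaces of $L$, which is a manifold of dimension at most $b(k-b)$. This map is continuous, because the restriction of $A$ to $L$ has constant rank on $Y_b$.

Let $B$ be a subspace with $\phi^{-1}(B)\ne\emptyset$. Then $B\cap L'=0$ for all $L'\in\Lc\setminus\{L\}$. The forms $A\succeq0$ with $B\subseteq\Null(A)$ correspond homeomorphically to the forms $\bar A\succeq0$ on $\R^n/B\cong\R^{n-b}$, and $\Null(\bar A)=\Null(A)/B$. Denote images of subspaces in $\R^n/B$ by a bar. Then
\begin{align*}
\Null(A)\cap L=B&\iff\Null(\bar A)\cap\bar L=0,\\
\Null(A)\cap L'=0&\iff\Null(\bar A)\cap\bar L'=0\qquad(L'\in\Lc\setminus\{L\}),
\end{align*}
where the second line uses $B\cap L'=0$. Thus $\phi^{-1}(B)$ is homeomorphic to $K(n-b,\bar\Lc)$, where $\bar\Lc$ consists of the images of all members of $\Lc$. These images have dimension at most $k$. By induction, $H_c^i(\phi^{-1}(B))=0$ for $i>f_k(n-b)$. By (T3), $H_c^i(Y_b)=0$ for
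\[
i>b(k-b)+f_k(n-b)=f_k(n)-b^2 .
\]
As $b\ge1$, this proves \eqref{eq:Yb}.
\end{proof}

\begin{Lemma}\label{lem:acyclic}
Let $1\le k<p$ and $t=\binom{p-k+1}2$. The set $N$ of singular matrices in $\Cc(p,k)$ is a non-empty topological manifold, and $\widetilde H^j(N)=0$ for $0\le j\le t-2$.
\end{Lemma}
\begin{proof}
Put $s=\binom{p+1}2$ and $\Cc=\Cc(p,k)$. The set $N$ contains the rank $k$ matrices in general position. By \eqref{eq:half} it is homeomorphic to an open subset of $\R^{s-1}$. It is closed in $\Cc$, with complement $\PD(p)\cong\R^s$. So (T2) gives exact sequences
\[
H_c^i(\Cc)\longrightarrow H_c^i(N)\longrightarrow H_c^{i+1}(\R^s)\longrightarrow H_c^{i+1}(\Cc).
\]
We have $\Cc=K(p,\Lc)$ for the family $\Lc$ of $k$-dimensional coordinate subspaces. By Lemma \ref{lem:key} and \eqref{eq:f}, the outer groups vanish for $i>f_k(p)=s-t$. For $0\le j\le t-2$ we may take $i=s-1-j$, and (T5) then gives
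\[
H_j(N)\cong H_c^{s-1-j}(N)\cong H_c^{s-j}(\R^s).
\]
By (T4) this is $\F$ for $j=0$ and zero for $j>0$. Over a field, cohomology is dual to homology, and the lemma follows.
\end{proof}

Let $\Gamma\cong(\mathbb Z/2)^p$ be the group of diagonal matrices with diagonal entries $\pm1$. It acts on $\mathrm S(p)$ by $A\mapsto DAD$, and it preserves $\Z_\G^\perp$. We need the following case of a known Borsuk--Ulam theorem for elementary abelian groups; see Fadell and Husseini \cite{FH} and Volovikov \cite{Vo}. Appendix B recalls the proof.

\begin{Theorem}\label{thm:BU}
Let $\ell=\dim\Z_\G^\perp$. Let $M$ be a non-empty topological manifold on which $\Gamma$ acts by homeomorphisms, and suppose that $\widetilde H^j(M)=0$ for $0\le j\le\ell-1$. Then every continuous $\Gamma$-equivariant map $M\to\Z_\G^\perp$ has a zero.
\end{Theorem}

\begin{proof}[Proof of the lower bound]
By Proposition \ref{prop:sub} it suffices to prove that $\mu(\G)+1\le\rb(\G)$ for every graph. Put $k=\rb(\G)$, and let $\ell=\binom p2-|E|=\dim\Z_\G^\perp$ be the number of missing edges. By Remark \ref{rem:par}(a) we must show that $|E|\le(k-1)p-\binom k2$. By \eqref{eq:f} this is equivalent to
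\begin{equation}\label{eq:missing}
\ell\ \ge\ \binom{p-k+1}2 .
\end{equation}
This is trivial for $k=p$. Assume that $k<p$, and let $N$ and $t$ be as in Lemma \ref{lem:acyclic}. Note that $N$ is invariant under $\Gamma$.

By Proposition \ref{prop:alt}, the open sets $U_X=\{A\in N:A+X\succ0\}$, for $X\in\Z_\G^\perp$, cover $N$. Take a locally finite partition of unity $(\rho_X)$ subordinate to this cover, and define continuous maps $N\to\Z_\G^\perp$ by
\[
\psi_0(A)=\sum_X\rho_X(A)\,X,\qquad\psi(A)=2^{-p}\sum_{D\in\Gamma}D\,\psi_0(DAD)\,D .
\]
The map $\psi$ is equivariant. Since $\PD(p)$ is convex, $A+\psi_0(A)\succ0$ for all $A\in N$, and hence
\[
A+\psi(A)=2^{-p}\sum_{D\in\Gamma}D\big(DAD+\psi_0(DAD)\big)D\succ0 .
\]
Every $A\in N$ is singular, so $\psi$ has no zero. If $\ell\le t-1$, then Lemma \ref{lem:acyclic} and Theorem \ref{thm:BU} would force a zero. Therefore $\ell\ge t$, which is \eqref{eq:missing}.
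\end{proof}

\begin{Remark}
The bound is not a consequence of counting parameters, and the sign symmetry cannot be dropped. Replace $\Z_\G$ by the space of block diagonal matrices $(\tr B)\oplus B$ with $B\in\mathrm S(p-1)$. This space contains positive definite matrices, and its dimension $\binom p2$ exceeds $f_1(p)=p$ for $p\ge4$. Each of its non-zero positive semidefinite members has the first coordinate vector in its range. By the argument of Proposition \ref{prop:dual}, every $A\succeq0$ with $A_{11}>0$ is then completable. So in this model one generic observation suffices.
\end{Remark}

\section{Some applications of Theorem \ref{thm:main}}\label{sec:app}
\subsection{The possible values of the Gaussian rank}
We begin with graphs for which both new bounds are exact and the degeneracy is as large as \eqref{eq:deg} allows.

\begin{Proposition}\label{prop:Gd}
For every $d\ge1$ there is a graph $\G_d$ that contains $K_{d+1}$ and has $\lambda^*(\G_d)=d$, $\rb(\G_d)=d+1$ and $\delta^*(\G_d)=2d-1$.
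\end{Proposition}
\begin{proof}
Let $n=d(d+1)$, and take the vertex set $[2n]$. Join $i$ and $j$ by a \emph{short} edge if $0<|i-j|<d$. For $d<j\le n$, join $j$ by a \emph{long} edge to the vertex $g(j)\in[d]$ with $g(j)\equiv j\pmod d$; note that $g(j)\le j-d$. Finally add, also as long edges, the images of these edges under the reflection $i\mapsto2n+1-i$. The vertices $1,\dots,d+1$ form a clique.

A vertex $j$ with $d<j\le n$ lies on $2d-2$ short edges and one long edge. A vertex in $[d]$ lies on at least $d-1$ short edges and on $d$ long edges. By symmetry, $\delta(\G_d)\ge2d-1$.

We claim that $\lambda(\Hc)\le d$ for every subgraph $\Hc$ with an edge. If $\Hc$ has no long edge, then its smallest non-isolated vertex has degree at most $d-1$. Otherwise we may assume by symmetry that $\Hc$ contains a long edge $g(j)j$ with $j\le n$, and we take $j$ as large as possible. Every other edge of $\Hc$ with an end in $[j-d]$ has both ends in $[j-1]$. So every other path from $g(j)$ to $j$ passes through one of the $d-1$ vertices $j-d+1,\dots,j-1$. Hence $\kappa_\Hc(g(j),j)\le d$, as claimed.

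Because of the clique, $\lambda^*(\G_d)=d$, and Theorem \ref{thm:main} gives $\rb(\G_d)=d+1$. Now \eqref{eq:deg} gives $\delta^*(\G_d)\le2d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(a) Let $\rb(\G)=k$. The upper bound on $m$ follows from Theorem \ref{thm:main} and Remark \ref{rem:par}(a). Also $\delta^*(\G)\ge\lambda^*(\G)\ge k-1$, and a subgraph of minimum degree at least $k-1$ has at least $\binom k2$ edges.

Conversely, join every vertex of $K_{k-1}$ to each of $p-k+1$ further vertices. This graph contains $K_k$, has degeneracy $k-1$, and has $(k-1)p-\binom k2$ edges. Every spanning subgraph that retains a fixed copy of $K_k$ has Gaussian rank $k$. These subgraphs realize all the stated values of $m$.

(b) Necessity is \eqref{eq:deg}. With $d=k-1$ the condition reads $d\le\delta\le2d-1$. Start from $\G_d$ and delete, one at a time, all edges outside a fixed copy of $K_{d+1}$. By Proposition \ref{prop:sub} the Gaussian rank stays equal to $d+1$. The degeneracy falls from $2d-1$ to $d$ in steps of at most one, so at some stage it equals $\delta$.
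\end{proof}

\subsection{Dense graphs of low connectivity}
Solving \eqref{eq:missing} for $k$ gives a bound that is useful when few conditional independences are imposed.

\begin{Corollary}
If $\G$ has $p$ vertices and $\ell$ missing edges, then
\[
\rb(\G)\ge p-\Big\lfloor\frac{\sqrt{8\ell+1}-1}2\Big\rfloor .
\]
\end{Corollary}

The next example uses a construction of Mader \cite{Ma79}. It shows how far the new lower bound can exceed the one in (R1).

\begin{Example}
Let $2\le u\le c$ and $un\ge c$. Let $\G$ consist of an independent set $I$ of size $c$ and $n$ disjoint copies of $K_u$, with all edges between $I$ and these copies. Then $\kappa^*(\G)=c$. Indeed, $\G$ contains $K_{c,c}$. A subgraph that meets two of the copies is disconnected by deleting $I$, and any other subgraph has a vertex of degree at most $u$.

(a) For $u=c$ we have $\mu(\G)>|E|/p=\frac n{n+1}\cdot\frac{3c-1}2$. For large $n$ this gives $\mu(\G)\ge\lfloor3c/2\rfloor$. Hence $\rb(\G)\ge\lfloor3c/2\rfloor+1$, whereas (R1) gives $c+1$.

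(b) For $u=2$ we have $|E|=2cn+n$, $cp-\binom{c+1}2=2cn+\binom c2$ and $\delta^*(\G)\le c+1$. So for $n>\binom c2$ the bounds in \eqref{eq:main} coincide, and $\rb(\G)=c+2$.
\end{Example}

\subsection{Frameworks and the generic completion rank}
Maxwell's rule says that a bar framework in $\R^d$ with $p\ge d+1$ joints and more than $dp-\binom{d+1}2$ bars has a non-zero equilibrium stress. Theorem \ref{thm:main} shows that, for a suitable placement in general position, the stress can be taken positive semidefinite.

\begin{Corollary}
Let $d\ge1$, $p\ge d+1$ and $|E|>dp-\binom{d+1}2$. There are points $q_1,\dots,q_p\in\R^d$, any $d+1$ of them affinely independent, and a non-zero $\Omega\succeq0$ in $\Z_\G$ such that $\sum_j\Omega_{ij}=0$ and $\sum_j\Omega_{ij}q_j=0$ for all $i$.
\end{Corollary}
\begin{proof}
Theorem \ref{thm:main} gives $\rb(\G)>d+1$. By Proposition \ref{prop:dual} there are vectors $v_1,\dots,v_p$ in general position in $\R^{d+1}$ and a non-zero $\Omega'\succeq0$ in $\Z_\G$ with $\sum_j\Omega'_{ij}v_j=0$ for all $i$. In suitable linear coordinates $v_i=c_i(q_i,1)$ with all $c_i\ne0$. Put $\Omega_{ij}=c_ic_j\Omega'_{ij}$.
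\end{proof}

In view of (R3), it is natural to ask whether $\gcr(\G)\le\rb(\G)$ for every graph. We have neither proved nor disproved this. It is equivalent to the statement that every circuit of the $d$-dimensional rigidity matroid has Gaussian rank at least $d+2$. The result (R1) gives this for the $(d+1)$-connected circuits. Theorem \ref{thm:main} gives it for all rigid circuits, since these have $dp-\binom{d+1}2+1$ edges.

Some further circuits can be handled by combining the lower bound with Lemma \ref{lem:edge}. For instance, let $\G$ be obtained from two copies of $K_5$ that share an edge by deleting that edge. This is a non-rigid circuit for $d=3$, with $8$ vertices and $18$ edges. Add an edge $e=ab$ between the two sides. Then $\kappa_{\G+e}(a,b)=3$ and $\mu(\G+e)=4$. So $5\le\rb(\G+e)\le\max\{\rb(\G),4\}$, and $\rb(\G)\ge5$.

\section*{Appendix A}
The spaces to which we apply $H_c^*$ are locally closed semialgebraic sets, and so are locally compact. We use the following standard facts. See \cite{Br,Iv} for (T1)--(T4), and \cite[Theorem 3.35]{Hat} for (T5).
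\begin{itemize}
\item[(T1)] $H_c^i(X)=0$ for $i>\dim X$.
\item[(T2)] If $Y$ is closed in $X$, there is a long exact sequence
\[
\cdots\to H_c^i(X\setminus Y)\to H_c^i(X)\to H_c^i(Y)\to H_c^{i+1}(X\setminus Y)\to\cdots.
\]
\item[(T3)] Let $\phi:X\to M$ be a continuous map to a manifold of dimension $d$. If $H_c^i(\phi^{-1}(y))=0$ for all $y\in M$ and $i>c$, then $H_c^i(X)=0$ for $i>c+d$.
\item[(T4)] $H_c^i(\R^s)$ is $\F$ for $i=s$ and zero otherwise. For a closed half-space, $H_c^i=0$ for all $i$.
\item[(T5)] If $M$ is a topological manifold of dimension $d$ without boundary, then $H_j(M)\cong H_c^{d-j}(M)$.
\end{itemize}
In (T3) the map need not be proper or locally trivial. The statement follows from the Leray spectral sequence $H_c^a(M;R^b\phi_!\F)\Rightarrow H_c^{a+b}(X)$. Indeed, the stalk of $R^b\phi_!\F$ at $y$ is $H_c^b(\phi^{-1}(y))$, and $H_c^a(M;\mathcal F)=0$ for every sheaf $\mathcal F$ when $a>d$.

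\section*{Appendix B}
\begin{proof}[Proof of Theorem \ref{thm:BU}]
The case $\ell=0$ is trivial. Let $\ell\ge1$, so that $M$ is connected. Consider the Borel fibration
\[
\pi:E\Gamma\times_\Gamma M\longrightarrow B\Gamma=(\R\mathrm P^\infty)^p
\]
with fibre $M$. In its Serre spectral sequence, the differentials into position $(\ell,0)$ start in rows $1,\dots,\ell-1$. These rows vanish by hypothesis. Hence $\pi^*$ is injective on $H^\ell(B\Gamma)$.

We have $H^*(B\Gamma)=\F[z_1,\dots,z_p]$, where $z_i$ is the first Stiefel--Whitney class of the character $D\mapsto D_{ii}$. The representation $\Z_\G^\perp$ is the direct sum of the characters $D\mapsto D_{ii}D_{jj}$ over the $\ell$ missing edges $ij$. So the associated vector bundle $\xi$ over $B\Gamma$ has rank $\ell$, and its top Stiefel--Whitney class is
\[
w_\ell(\xi)=\prod_{i<j,\ ij\notin E}(z_i+z_j)\ne0 .
\]
Therefore $w_\ell(\pi^*\xi)\ne0$, and $\pi^*\xi$ has no nowhere vanishing section. An equivariant map $M\to\Z_\G^\perp$ without zeros would define such a section.
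\end{proof}

\begin{thebibliography}{99}
\bibitem{BD}
\textsc{Ben-David, E.} Sharper lower and upper bounds for the Gaussian rank of a graph. arXiv:1406.4777 (2014).

\bibitem{B1}
\textsc{Bernstein, D. I., Dewar, S., Gortler, S. J., Nixon, A., Sitharam, M. and Theran, L.} Maximum likelihood thresholds via graph rigidity. arXiv:2108.02185.

\bibitem{B2}
\textsc{Bernstein, D. I., Dewar, S., Gortler, S. J., Nixon, A., Sitharam, M. and Theran, L.} Computing maximum likelihood thresholds using graph rigidity. arXiv:2210.11081.

\bibitem{BS}
\textsc{Blekherman, G. and Sinn, R.} Maximum likelihood threshold and generic completion rank of graphs. \textit{Discrete Comput. Geom.} \textbf{61} (2019) 303--324.

\bibitem{Br}
\textsc{Bredon, G. E.} \textit{Sheaf Theory}, second edition. Springer, 1997.

\bibitem{D72}
\textsc{Dempster, A. P.} Covariance selection. \textit{Biometrics} \textbf{28} (1972) 157--175.

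\bibitem{FH}
\textsc{Fadell, E. and Husseini, S.} An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems. \textit{Ergodic Theory Dynam. Systems} \textbf{8} (1988) 73--85.

\bibitem{FL}
\textsc{Friedland, S. and Loewy, R.} Subspaces of symmetric matrices containing matrices with a multiple first eigenvalue. \textit{Pacific J. Math.} \textbf{62} (1976) 389--399.

\bibitem{GS}
\textsc{Gross, E. and Sullivant, S.} The maximum likelihood threshold of a graph. \textit{Bernoulli} \textbf{24} (2018) 386--407.

\bibitem{Hall}
\textsc{Hall, H. T.} The Delta Theorem: a dimension bound for faithful orthogonal graph representations. arXiv:2601.01211 (2026).

\bibitem{Hat}
\textsc{Hatcher, A.} \textit{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{Iv}
\textsc{Iversen, B.} \textit{Cohomology of Sheaves}. Springer, 1986.

\bibitem{Kr}
\textsc{Krone, M.} Sufficient minimum degree conditions for the existence of highly connected or edge-connected subgraphs. arXiv:2508.07997 (2025).

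\bibitem{LSS}
\textsc{Lov\'asz, L., Saks, M. and Schrijver, A.} Orthogonal representations and connectivity of graphs. \textit{Linear Algebra Appl.} \textbf{114/115} (1989) 439--454. Correction, \textbf{313} (2000) 101--105.

\bibitem{Ma72}
\textsc{Mader, W.} Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. \textit{Abh. Math. Sem. Univ. Hamburg} \textbf{37} (1972) 86--97.

\bibitem{Ma79}
\textsc{Mader, W.} Connectivity and edge-connectivity in finite graphs. In \textit{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. \textbf{38} (1979) 66--95.

\bibitem{Uh12}
\textsc{Uhler, C.} Geometry of maximum likelihood estimation in Gaussian graphical models. \textit{Ann. Statist.} \textbf{40} (2012) 238--261.

\bibitem{Vo}
\textsc{Volovikov, A. Yu.} On a topological generalization of the Tverberg theorem. \textit{Math. Notes} \textbf{59} (1996) 324--326.

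\bibitem{Wh}
\textsc{Whiteley, W.} Some matroids from discrete applied geometry. In \textit{Matroid Theory}, Contemp. Math. \textbf{197} (1996) 171--311.
\end{thebibliography}
\end{document}
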